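\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wick}[1]{{:}#1{:}}
\newcommand{\HS}{\mathrm{HS}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Triviality of the continuous limit of truncated Wigner waveguide scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine what the truncated Wigner (tW) method predicts inside the
interacting region of a one-dimensional bosonic waveguide when the grid
spacing $\delta$ tends to zero with all physical parameters fixed. Earlier
work argued that the coherent beam survives this limit. We prove that it does
not. For any strength of a localized interaction, the time-integrated coherent
density in that region is at most $C/\ln(1/\delta)$. If the interaction
profile has no flat parts, every smooth mode there relaxes to the vacuum. A
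source placed inside the region stops emitting. The exact quantum dynamics
does not behave in this way. The cause is a random phase imprinted by fast
vacuum noise, and the proof bounds the information that this noise can carry
out of the scatterer.
\end{abstract}

\maketitle

\section{Introduction}

A guided atom laser feeds a coherent beam from a trapped condensate into a
waveguide, where the beam can be scattered at a well-defined energy
\cite{Guerin}. Interactions convert part of the beam into an incoherent
background, which the Gross-Pitaevskii equation cannot describe. The truncated
Wigner (tW) method \cite{Steel,Sinatra,Polkovnikov} accounts for this effect by
adding half a quantum of noise to each mode of a classical field. It has been
used to compute coherent and incoherent transport through Bose-Hubbard chains
\cite{DAS} and disordered waveguides \cite{DES}.

For a continuous waveguide the method requires a spatial grid, and one must ask
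what happens when its spacing $\delta$ tends to zero. Cutoff-dependent errors
of the tW method are well documented in two and three dimensions
\cite{Sinatra,Deuar,Ruostekoski}, and its relativistic counterpart is known to
be perturbatively non-renormalizable \cite{Epelbaum}. One dimension appeared to
be safe. Dujardin, Engl, Urbina and Schlagheck \cite{DEUS} recast the method as
a stochastic Gross-Pitaevskii equation and argued by scaling that its diffusion
constants stay finite. From this argument and from simulations they concluded
that the method gives consistent results as $\delta\to0$.

The purpose of this paper is to replace that argument by a theorem, whose
conclusion is the opposite one. The coherent field vanishes in the interacting
region as $\delta\to0$, however weak the interaction is. For generic
interaction profiles the limiting field there is just the vacuum. No expansion
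in the interaction strength or in the source amplitude is assumed to converge.

The mathematical difficulty is that the noise occupies all lattice modes.
Continuum limits of the discrete nonlinear Schr\"odinger equation are known for
data of finite mass \cite{Ouyang}. The case of white noise was put forward as a
long-term goal for the integrable Ablowitz-Ladik lattice \cite{Killip}. A
recent preprint obtains a nontrivial limit for spectrally truncated white noise
on a circle of fixed length \cite{Deya}, a geometry with no supply of fresh
noise. In lattice units, our problem has a coupling of order $\delta$ and times
of order $\delta^{-2}$. This is the kinetic time scale. Diagrammatic expansions
reach it for lattice equations in high dimensions \cite{LS}, but stop short of
it for one-dimensional chains \cite{VW,GLM}. We get around this by expanding
only over short time windows and adding up the windows with Bessel's
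inequality. The last step adapts the backward martingale idea of Lyons and
Zheng \cite{LZ} to a deterministic flow.

Section \ref{sec:model} defines the discretized problem and states the results.
Section \ref{sec:short} derives a short-time expansion of the tW dynamics with
controlled errors. In Section \ref{sec:cont} we apply it to the fast components
of the quantum noise and take the continuous limit.

\section{The discretized waveguide}
\label{sec:model}

We set $\hbar=m=1$ and $x_l=l\delta$. The tW equation of Ref.~\cite{DEUS} reads
\begin{equation}
 i\partial_t\psi_l=(H_0\psi)_l+V(x_l)\psi_l+u_l(|\psi_l|^2-1)\psi_l+S_l(t),
 \qquad u_l=g(x_l)/\delta. \label{eq:tW}
\end{equation}
Here $H_0=E(\hat p)$ with $E(p)=(1-\cos\delta p)/\delta^2$, and the group
velocity is $v(p)=\sin(\delta p)/\delta$. The chemical potential has been
absorbed into the phase of the source $S$. The initial field is drawn from the
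vacuum distribution $\gamma\propto e^{-2\|\psi\|^2}$, where $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$ refer to $\ell^2$. With $\E$ denoting the tW
average, the coherent field, the coherent density and the number of emitted
atoms are
\begin{equation}
 \phi=\E\psi,\qquad \rho^{\rm coh}(x_l,t)=|\phi_l(t)|^2/\delta,\qquad
 \mathcal N(t)=\sum_l\left(\E|\psi_l(t)|^2-\tfrac12\right).
\end{equation}
Spatial integrals of $\rho^{\rm coh}$ stand for Riemann sums.

We fix a time $T$ and put $T_1=T+1$ and $\Lambda=\ln(1/\delta)$. Throughout,
$\delta$ is sufficiently small. To work in finite dimension, we close the
waveguide into a ring of $M\ge\delta^{-3}$ sites. The constants $C,c>0$ never
depend on $\delta$ or $M$, so all bounds persist as $M\to\infty$. Free waves
travel at most $C\delta^{-2}$ sites up to time $T_1$. We therefore write free
kernels as on $\mathbb Z$; periodization changes them by much less than the
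errors we keep.

The real functions $g,V$ and the source are assumed to be localized. For some
Gaussian $w(x)=e^{-x^2/C}$ we require
\begin{equation}
 |g|\le Cw^2,\qquad |V|\le Cw,\qquad \sup_{t\le T_1}\|S(t)/w\|\le C,
 \label{eq:hyp}
\end{equation}
and we require $g$ to have bounded variation. Jumps and either sign of $g$ are
allowed. Let $\Omega$ be an open set on which $g$ is smooth and nonzero, and
let $K\subset\Omega$ be compact. We shall prove the following statements.

\emph{(i) The coherent density vanishes:}
\begin{equation}
 \int_0^Tdt\int_Kdx\,\rho^{\rm coh}(x,t)\le\frac{C}{\ln(1/\delta)}.
 \label{eq:R1}
\end{equation}

\emph{(ii) The field tends to the vacuum.} Suppose that every level set of $g$
in $\Omega$ has measure zero. For $f\in C_c^\infty(\Omega)$, sampled as
$f_l=\sqrt\delta f(x_l)$, one has
\begin{equation}
 \E e^{i\Re\langle f,\psi(t)\rangle}-e^{-\|f\|^2/8}\to0,\qquad
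 \E|\langle f,\psi(t)\rangle|^2-\tfrac12\|f\|^2\to0 \label{eq:R2}
\end{equation}
in $L^2(0,T)$ as $\delta\to0$. The second quantity is the total occupation of
the mode, coherent and incoherent.

\emph{(iii) A source inside the interacting region is switched off.} If $S$ is
supported in $K$, then for all $t\le T$
\begin{equation}
 \int_{-\infty}^\infty dx\,\rho^{\rm coh}(x,t)\le\mathcal N(t)\le
 \frac{C}{\sqrt{\ln(1/\delta)}}. \label{eq:R3}
\end{equation}
The total variation distance between the law of $\psi(t)$ and $\gamma$ is at
most $\sqrt{\mathcal N(t)}$.

Statements (i) and (ii) cover the configurations simulated in
Ref.~\cite{DEUS}. There, $g$ is a difference of two hyperbolic tangents inside
a finite interval, the leads outside are free, and a point source
$S_l=s(t)\delta_{l0}/\sqrt\delta$ sits at the left end. Let the ramp $s$ be
$C^1$ with $s(0)=0$. Take a smooth compactly supported $\vartheta$ that equals
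one near the origin, and subtract from $\psi_l$ the function
$-2\sqrt\delta\,s(t)x_l\vartheta(x_l)$ for $x_l<0$. Its kink cancels the point
source exactly and leaves a source that obeys Eq.~\eqref{eq:hyp}. The field and
the nonlinearity on $x\ge0$ are unchanged.

The behavior (i)--(iii) is an artifact of the method. To see this, expand the
exact Bose-Hubbard dynamics with the same source in powers of
$a=\int_0^T\|S\|dt\le1$. The source-free Hamiltonian conserves particle number,
so the $n$th term of the state has norm at most $(2a)^n/\sqrt{n!}$. In the mean
field $\langle\hat\psi\rangle$ the even orders vanish, and the first order
involves only one atom. The exact coherent field therefore equals the
noninteracting one up to $Ca^3$ in $\ell^2$, uniformly in $g$ and $\delta$. For
a weak but fixed source whose linear wave reaches $K$, the exact counterpart of
the left side of Eq.~\eqref{eq:R1} stays bounded away from zero.

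\section{Short-time expansion of the truncated Wigner dynamics}
\label{sec:short}

\subsection{Comparison with the vacuum}

Let $R_t$ be the density of the law of $\psi(t)$ with respect to $\gamma$. The
flow \eqref{eq:tW} preserves volume, and
$\partial_t\|\psi\|^2=2\Im\langle\psi,S\rangle$. Hence
\begin{equation}
 \ln R_t(\psi(t))=2\|\psi(t)\|^2-2\|\psi(0)\|^2
 =4\int_0^t\Im\langle\psi(s),S(s)\rangle\,ds. \label{eq:R}
\end{equation}
We bound its moments by an argument of Cruzeiro \cite{Cruzeiro}. For $q>1$ put
$b_q=\sup_{t\le T_1}\|R_t\|_{L^q(\gamma)}$ and $S_*=\sup_t\|S(t)\|$. The number
$b_q$ is finite on the ring, since $\|\psi(s)\|\le\|\psi(0)\|+T_1S_*$. Jensen's
inequality in time, followed by H\"older's inequality, gives
\[
 \|R_t\|^q_{L^q(\gamma)}\le\frac1t\int_0^t
 \E e^{4(q-1)t\Im\langle\psi(s),S(s)\rangle}ds
 \le b_q\,e^{2q(q-1)T_1^2S_*^2}.
\]
Therefore
\begin{equation}
 \|R_t\|_{L^q(\gamma)}\le e^{2qT_1^2S_*^2}. \label{eq:Rq}
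\end{equation}

Write $\|F\|_\gamma$ for the $L^2(\gamma)$ norm. On Gaussian polynomials of
bounded degree, all $L^q$ norms with $q<\infty$ are equivalent, with constants
independent of the dimension. This also holds for polynomials with values in a
Hilbert space \cite{Janson}. Together with Eq.~\eqref{eq:Rq}, it gives
\begin{equation}
 \left(\E|F(\psi(t))|^q\right)^{1/q}\le C_q\|F\|_\gamma. \label{eq:hyper}
\end{equation}
In particular $\|\phi(t)\|\le C$. All polynomials below have bounded degree.
For a random variable, $O(\epsilon)$ means a bound $C_q\epsilon$ in every $L^q$
with $q<\infty$. The symbol $O(\delta^\infty)$ means smaller than every power
of $\delta$.

\subsection{The generator}

We represent polynomials in Wick order $\wick{F}$ with respect to $\gamma$, as
is done for the stochastic Burgers equation in Ref.~\cite{GP}. The norm
$\|\wick F\|_\gamma$ is equivalent to the $\ell^2$ norm of the symmetrized
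coefficients of $F$. The nonlinearity in Eq.~\eqref{eq:tW} is
$\mathcal V(\psi)_l=u_l\wick{|\psi_l|^2\psi_l}$.

Let $\partial_l=\partial/\partial\psi_l$. Under the Wick sign, multiplication
by $\psi_l$ acts as $\psi_l+\partial_l^*/2$, and multiplication by $\psi_l^*$
acts as $\psi_l^*+\partial_l/2$. It follows that
$\frac{d}{dt}F(\psi(t))=(LF)(\psi(t))$ with $L=L_0+L_\circ+L_++L_-+L_e$, where
\begin{align}
 L_+&=-i\sum_lu_l|\psi_l|^2(\psi_l\partial_l-\psi_l^*\partial_l^*),\nonumber\\
 L_\circ&=-\frac i2\sum_lu_l(\psi_l^2\partial_l^2-\psi_l^{*2}\partial_l^{*2}),
 \qquad
 L_-=-\frac i4\sum_lu_l(\psi_l\partial_l-\psi_l^*\partial_l^*)
 \partial_l\partial_l^*
\end{align}
act under the Wick sign. The operator $L_0$ generates the free motion and is
anti-Hermitian in $L^2(\gamma)$. The operator $L_e$ contains $V$ and $S$. On
polynomials of bounded degree, $\|L_e\|\le C$ and
$\|L_\circ\|,\|L_\pm\|\le C/\delta$. The interaction alone preserves $\gamma$,
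so $L_-=-L_+^\dagger$.

The terms $L_\pm$ are small on time average. The free propagator is
$P_l(s)=i^le^{-is/\delta^2}J_l(s/\delta^2)$. Landau's bound
$|J_l(r)|\le|r|^{-1/3}$ \cite{Landau} and unitarity give
$\sum_l|P_l(s)|^3\le(\delta^2/|s|)^{1/3}$. Now $L_+$ is a finite sum of maps of
the following form: multiply the coefficients by $u_l$ in one variable, apply
the isometry $\iota:|l\rangle\mapsto|l,l,l\rangle$ in that variable, and
symmetrize. In the same variable, $\iota^\dagger e^{sL_0}\iota$ is convolution
with $P_l|P_l|^2$ or its conjugate. In the other variables it is unitary.
Writing the squared norm of a time integral as a double integral, we obtain
\begin{equation}
 \left\|\int_0^{r}e^{sL_0}L_\pm e^{-sL_0}ds\right\|
 \le C\frac\sigma\delta\Big(\frac{\delta^2}\sigma\Big)^{1/6}
 =C\frac\sigma\delta\,\delta^{1/8},
 \qquad 0\le r\le\sigma\equiv\delta^{5/4}. \label{eq:av0}
\end{equation}

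Consider polynomials $Y_s$ on a time interval $I$ with $|I|\ge\sigma$. Suppose
that $\|Y_s\|_\gamma\le m_0$, and that
$\|Y_s-e^{-(s-s')L_0}Y_{s'}\|_\gamma\le m_1$ whenever $0\le s-s'\le\sigma$.
Then
\begin{equation}
 \int_I[(L_++L_-)Y_s](\psi(s))\,ds
 =O\Big(\frac{|I|}\delta\big(\delta^{1/8}m_0+m_1\big)\Big). \label{eq:av}
\end{equation}
To prove this, divide $I$ into pieces of length at most $\sigma$. On the piece
starting at $s'$, replacing $Y_s$ by $e^{-(s-s')L_0}Y_{s'}$ costs
$O(m_1\sigma/\delta)$. Next, Eq.~\eqref{eq:hyper} and the bound
$\|L-L_0\|\le C/\delta$ show that any polynomial $Z$ obeys
\[
 Z(\psi(s))=(e^{(s-s')L_0}Z)(\psi(s'))+O(\|Z\|_\gamma\,\sigma/\delta).
\]
Using this in the integrand costs $O(m_0\sigma^2/\delta^2)$, where
$\sigma/\delta=\delta^{1/4}$. What remains is bounded by Eq.~\eqref{eq:av0}.
Summing over the pieces gives Eq.~\eqref{eq:av}.

\subsection{Two-body scattering}

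The term $L_\circ$ need not be small on average, so we keep it exactly. It
describes quantum two-body scattering. Define
\begin{gather*}
 H_0^{(2)}=H_0\otimes1+1\otimes H_0,\qquad
 U=\sum_lu_l|l,l\rangle\langle l,l|,\qquad H_2=H_0^{(2)}+U,\\
 W(r)=e^{irH_0^{(2)}}e^{-irH_2}.
\end{gather*}
For a free wave $f(s)=e^{-isH_0}f$ we introduce the operator
\begin{equation}
 \mathcal T_r[f]\,a=(W(r)^\dagger-1)(a\otimes f)
 =i\int_0^re^{isH_2}U\big(e^{-isH_0}a\otimes f(s)\big)ds. \label{eq:T}
\end{equation}
Its range consists of symmetric tensors. Let $\mathcal B_I[f]$ be its Born
approximation on an interval $I$, that is, the same integral over $I$ with
$H_2$ replaced by $H_0^{(2)}$.

Let $Q$ project onto the momenta with $|\cos\delta p|<1/4$. We call $f$
\emph{regular} if $\|f\|\le C$ and $\|Qgf(s)\|\le C\sqrt\delta$ at the times
considered. For regular $f$ and $|I|\le1$, the Hilbert-Schmidt norm satisfies
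\begin{equation}
 \|\mathcal B_I[f]\|_\HS\le C\big(\sqrt{|I|\Lambda}+|I|\delta^{-1/2}\big).
 \label{eq:B}
\end{equation}
Indeed, $\mathcal B_I$ depends linearly on $y(s)=uf(s)$. The part $Qy$ gives
the second term by the triangle inequality. For the part $y'=(1-Q)y$, the
squared norm is $\iint\langle y'(s),\mathcal M(s-s')y'(s')\rangle ds\,ds'$,
where $\mathcal M(s)$ is convolution with $P_l(s)|P_l(s)|^2$. Up to a phase,
its Fourier multiplier at $k=\delta p$ is
\[
 \iint\frac{dk_1dk_2}{4\pi^2}\,e^{i(s/\delta^2)(c_1+c_2-c_3)},
 \qquad c_i=\cos k_i,\quad k_3=k_1+k_2-k.
\]
At a stationary point the three $\sin k_i$ coincide, so the three $|c_i|$
coincide as well. The Hessian determinant $c_1c_2-c_1c_3-c_2c_3$ is then an odd
multiple of $c_1^2$. It can vanish only if all $k_i$ equal $\pi/2$ or all equal
$-\pi/2$, which forces $\cos k=0$. On the compact set $|\cos k|\ge1/4$,
stationary phase therefore bounds the multiplier by $C/(1+|s|/\delta^2)$. Since
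$\|y'\|\le C/\delta$, the double integral is at most $C|I|\Lambda$. This proves
Eq.~\eqref{eq:B}.

We have $e^{isH_2}=W(s)^\dagger e^{isH_0^{(2)}}$ and
$\|\partial_sW\|\le C/\delta$. An integration by parts thus shows that an
interval $I$ contributes to Eq.~\eqref{eq:T} at most
\begin{equation}
 C(1+|I|/\delta)\big(\sqrt{|I|\Lambda}+|I|\delta^{-1/2}\big) \label{eq:TI}
\end{equation}
in Hilbert-Schmidt norm. From now on we use time windows of length
\begin{equation}
 h=\delta^{0.96}.
\end{equation}
For $r\le h$, Eq.~\eqref{eq:TI} gives
$\|\mathcal T_r[f]\|_\HS\le C\delta^{0.42}$. None of our exponents is
optimized.

\subsection{Evolution over one window}

Measure $s\in[0,h]$ from the start of a window and abbreviate $W=W(h-s)$. We
need two kinds of observables, each with a correction term. The first is
\begin{equation}
 F^0_s=\langle f(s),\psi\rangle,\qquad
 F^1_s=\wick{\langle\psi\otimes f(s),(W-1)\psi\otimes\psi\rangle},
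 \label{eq:lin}
\end{equation}
with $f$ regular. The second is
\begin{equation}
 F^0_s=\wick{\langle\psi,A_s\psi\rangle},\qquad
 F^1_s=\wick{\langle\psi\otimes\psi,
 [W^\dagger(1\otimes A_s)W-1\otimes A_s]\psi\otimes\psi\rangle}.
 \label{eq:quad}
\end{equation}
Here $A_s=\sum_j\lambda_j|e_j(s)\rangle\langle e_j(s)|$, with real weights
obeying $\sum_j\lambda_j^2=1$. The $e_j$ are regular free waves whose Gram
matrix has norm at most $2$.

In both cases $\|F^0_s\|_\gamma\le C$, $(\partial_s+L_0)F^0=0$ and
$L_\circ F^0=L_-F^0=0$. Under the Wick sign, $F^1+\|\psi\|^2F^0$ depends on $s$
only through $e^{-i(h-s)H_2}\psi\otimes\psi$ or its conjugate and, in the first
case, the conjugate of $e^{-i(h-s)H_0}\psi$. It is therefore annihilated by
$\partial_s+L_0+L_\circ$. Direct differentiation gives
$L_\circ(\|\psi\|^2F^0)=L_+F^0$. Hence
\begin{equation}
 (\partial_s+L_0+L_\circ)F^1_s=-L_+F^0_s,\qquad F^1_h=0. \label{eq:F1}
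\end{equation}

For Eq.~\eqref{eq:lin}, $\|F^1_s\|_\gamma\le C\|\mathcal T_{h-s}[f(s)]\|_\HS$.
For Eq.~\eqref{eq:quad}, the bound on the Gram matrix gives
\begin{equation}
 \|F^1_s\|_\gamma^2\le C\|(W^\dagger-1)(1\otimes A_s)\|_\HS^2
 \le C\sum_j\lambda_j^2\|\mathcal T_{h-s}[e_j(s)]\|_\HS^2. \label{eq:F1q}
\end{equation}
In both cases $Y_s=F^1_s$ thus admits $m_0=C\delta^{0.42}$.

To find $m_1$, integrate Eq.~\eqref{eq:F1} over a time at most $\sigma$ in the
interaction picture of $L_0$. The term $L_\circ F^1$ contributes at most
$C\delta^{1/4}m_0$. The term $L_+F^0$ gives the Born approximations of
Eqs.~\eqref{eq:lin} and \eqref{eq:quad}. By Eq.~\eqref{eq:B} and the same Gram
estimate, these are at most $C\delta^{5/8}\sqrt\Lambda$. So we may take
$m_1=C\delta^{0.62}$.

Finally, $(\partial_s+L)(F^0+F^1)=(L_++L_-)F^1+L_e(F^0+F^1)$. We integrate this
identity along a trajectory. The last term gives $O(h)$, and by
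Eq.~\eqref{eq:av} the first gives $O(\delta^{-0.04}\delta^{0.545})$. We arrive
at
\begin{equation}
 F^0_h(\psi(h))=F^0_0(\psi(0))+F^1_0(\psi(0))+O(\delta^{1/2}), \label{eq:step}
\end{equation}
valid for any window in $[0,T_1]$.

\section{The continuous limit}
\label{sec:cont}

\subsection{Fast quantum noise and slow modes}

The mechanism can be seen in the noise correlator of Ref.~\cite{DEUS}. The
random potential created by the free vacuum noise has the on-site covariance
$u_l^2J_0^2(t/\delta^2)$. The function $J_0^2(r)$ decays on average only as
$1/(\pi r)$, so the time integral of this covariance grows like $g^2\Lambda$.
The scaling argument for a finite diffusion constant misses this tail.
Physically, noise of velocity $v$ shifts the phase of the beam in proportion to
$g/v$, and every octave of velocities adds the same amount to the phase
variance. This is only motivation. We now construct an observable that
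measures the effect in the full dynamics.

Fix $t_0\in[0,h)$ and consider the windows $[t_n,t_{n+1}]$ with
$t_n=t_0+nh\le T$. To each window we assign the free Gaussian packets
\begin{equation}
 e_{j,l}(s)=\frac{\sqrt\delta}{\pi^{1/4}}\int_{-\infty}^\infty
 \frac{dp}{\sqrt{2\pi}}\,e^{-(p-p_j)^2/2+ipx_l-iE(p)(s-s_j)}. \label{eq:packet}
\end{equation}
Their momenta $p_j$ run over $\alpha\mathbb Z\cap[\delta^{-0.996},\delta^{-1}]$,
where $\alpha$ is a large constant. Their velocities $v_j=v(p_j)$ lie between
$0.8p_j$ and $p_j$. For each momentum, the crossing times $s_j$ run over the
points of $(\alpha/v_j)\mathbb Z$ in the middle third of the window. Each
momentum carries $v_jh/(3\alpha)+O(1)\gg1$ packets. A window thus has
$\nu\le Ch/\delta^2$ packets in total, and
\begin{equation}
 \Theta_n^2\equiv\sum_jv_j^{-2}\ge c\,h\Lambda. \label{eq:Theta}
\end{equation}
This is where the logarithm enters.

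Shift the contour in Eq.~\eqref{eq:packet} by $\pm i\eta$. Using
$\Im E(p+i\eta)=v(p)\sinh(\delta\eta)/\delta$ and $|v(p)-v_j|\le|p-p_j|$, we
find for $0\le\eta\le\delta^{-1/4}$ and $s\in[0,T_1]$
\begin{equation}
 |e_{j,l}(s)|\le C\sqrt\delta\,e^{C\eta^2-\eta|x_l-v_j(s-s_j)|},\qquad
 \|we_j(s)\|\le Ce^{C\eta^2-\eta v_j|s-s_j|}. \label{eq:tail}
\end{equation}
The choice $\eta=\delta^{-0.012}$ gives
\begin{equation}
 \|we_j(s)\|\le\exp\big(-\tfrac12\delta^{-1.008}|s-s_j|\big)
 \qquad\text{for }|s-s_j|\ge h/3. \label{eq:far}
\end{equation}

In momentum space one sees that
$|\langle e_j,e_k\rangle|\le e^{-(p_j-p_k)^2/4}+O(\delta^\infty)$. Evaluating
the overlap at time $s_j$ with $\eta=1$ bounds it also by
$Ce^{-v_k|s_j-s_k|}$. The geometric mean of these two bounds has small
off-diagonal row sums when $\alpha$ is large. We fix $\alpha$ so that the Gram
matrix of each window lies between $1/2$ and $2$. Packets from different
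windows have overlaps $O(\delta^\infty)$.

The packets are regular. If $\tau=e^{i\delta\hat p}$ denotes the lattice shift,
then $\|(\tau-e^{i\delta p_j})e_j\|\le C\delta$. Since $g$ has bounded variation
and $|e_{j,l}|\le C\sqrt\delta$, it follows that
$\|(\tau-e^{i\delta p_j})ge_j\|\le C\sqrt\delta$. On the range of $Q$ the
operator $\tau-e^{i\delta p_j}$ has a bounded inverse, because
$0\le\delta p_j\le1$.

Our observable is the weighted number fluctuation
\begin{equation}
 X_n(s)=\sum_j\lambda_j\wick{|\langle e_j(s),\psi(s)\rangle|^2},
 \qquad\lambda_j=\frac1{v_j\Theta_n}.
\end{equation}
By Eq.~\eqref{eq:tail}, the packet $e_j$ contributes to Eq.~\eqref{eq:T} only
for $|s-s_j|\le\Lambda^2/v_j$, up to $O(\delta^\infty)$. For this short
interval, Eq.~\eqref{eq:TI} is at most $C\Lambda^4\delta^{0.492}$. Equations
\eqref{eq:F1q} and \eqref{eq:step} then show that $X_n$ is nearly conserved,
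\begin{equation}
 X_n(t_{n+1})=X_n(t_n)+O(\delta^{0.49}). \label{eq:X}
\end{equation}
It is essential that this error is much smaller than $\sqrt h=\delta^{0.48}$.

We also need test functions for the beam. Let
$\chi(p)=\chi_0(\delta^{0.9}v(p))$, where $0\le\chi_0\le1$ is smooth, equals
one on $[-1,1]$ and vanishes outside $[-2,2]$. A \emph{slow mode} is a vector
$f=\chi(\hat p)a$ with $a$ supported in $K$ and $\|a\|\le C$. For $|s|\le h$,
the $k$th derivative of $e^{-isE}\chi$ is at most $C_k\delta^{0.06k}$. Hence
$f(s)$ stays in any fixed neighborhood of $K$, up to $O(\delta^\infty)$. When
$g$ acts on $f(s)$, we may therefore replace it by a function in $C_c^\infty$.
In particular, slow modes are regular. Moreover, for $\varphi\in C_c^\infty$,
\begin{equation}
 \|e^{isH_0}\varphi\,e^{-isH_0}f-\varphi f\|\le C\delta^{0.06},
 \qquad|s|\le h. \label{eq:slow}
\end{equation}
This follows by writing $\varphi$ as a Fourier integral and using
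$|E(p+q)-E(p)|\le|v(p)q|+q^2/2$. The constant is uniform over bounded sets of
$C_c^\infty$.

\subsection{Incoming and outgoing noise}
\label{sec:causal}

Before their window, the packets should still carry independent vacuum noise.
This needs proof, since the nonlinear dynamics could amplify their tails.

Let $\Pi(s)$ project onto the span of the $e_j(s)$ of window $n$. Let
$\zeta(s)$ be the free evolution of $\Pi(0)\psi(0)$, and let $\zeta'(s)$ be an
independent copy. Denote by $\psi'$ the solution of Eq.~\eqref{eq:tW} with
initial value $\psi(0)-\zeta(0)+\zeta'(0)$. It has the same law as $\psi$. We
claim that
\begin{equation}
 \big\|\psi'(s)-(1-\Pi(s))\psi(s)-\zeta'(s)\big\|=O(\delta^\infty),
 \qquad s\le t_n. \label{eq:causal}
\end{equation}

Equations \eqref{eq:tW} and \eqref{eq:hyper} give
$\partial_s\psi_l=O(\delta^{-2})$, and hence
$\E\sup_s|\psi_l(s)|^{2q}\le C_q\delta^{-2}$. We apply Markov's inequality and
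sum over $l$. Outside an event of probability at most
$C_q\delta^{0.004q-3}$, for every $q$, we then have
$w(x_l)|\psi_l(s)|^2\le\delta^{-0.004}$ for all $l$ and $s$. The same holds for
$\psi'$. Off these events, the difference $d=\psi'-\psi-(\zeta'-\zeta)$ obeys
\[
 \partial_s\|d\|\le C\delta^{-1.004}\big(\|d\|+\|w(\zeta'-\zeta)\|\big),
 \qquad d(0)=0.
\]
By Eq.~\eqref{eq:far} and the Gram bounds,
\[
 \|w(\zeta'-\zeta)(s)\|\le C\sqrt\nu\,\|\zeta'-\zeta\|
 \exp\big[-\tfrac12\delta^{-1.008}(t_n-s+h/3)\big],
\]
where $\|\zeta'-\zeta\|=O(\sqrt\nu)$. The decay rate $\delta^{-1.008}$ exceeds
the growth rate $\delta^{-1.004}$. Gronwall's inequality therefore gives
$\|d\|=O(\delta^\infty)$ off the exceptional events. Those events contribute
$O(\delta^\infty)$ as well, because $\|\mathcal V(\psi)\|=O(\delta^{-3/2})$
implies $\|d\|=O(\delta^{-2})$ without any restriction. Finally,
Eqs.~\eqref{eq:hyp} and \eqref{eq:far} give
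$\partial_s\langle e_j,\psi\rangle=O(\delta^\infty)$, so that
$\|\Pi\psi-\zeta\|=O(\delta^\infty)$. This proves Eq.~\eqref{eq:causal}.

An error of this size is harmless inside a polynomial $F$ with
$\|F\|_\gamma\le C$. Indeed, the derivative tensors of $F$ at $\psi'(s)$ have
$\ell^2$ norms $O(1)$ by Eq.~\eqref{eq:hyper}, and Taylor's formula applies.

We shall also use the ensemble $\widetilde\E$ of solutions of
Eq.~\eqref{eq:tW} whose \emph{final} value $\psi(T_1)$ has law $\gamma$. A
trajectory is determined by its final value, so for any functional $Z$
\begin{equation}
 \E Z=\widetilde\E\big[R_{T_1}(\psi(T_1))\,Z\big]. \label{eq:rev}
\end{equation}
The proofs of Eqs.~\eqref{eq:hyper} and \eqref{eq:causal} are symmetric under
reversal of time. In this ensemble, Eq.~\eqref{eq:causal} thus holds for
$s\ge t_{n+1}$, with the resampling done at time $T_1$.

\subsection{The phase imprinted by the noise}

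Choose a slow mode $f$ for window $n$, and let $G(z)$ be either $z$ or
$e^{i\Re z}$. We correlate the outgoing noise with this mode through
\begin{equation}
 Z_n=X_n(t_{n+1})\,G\big(\langle e^{-ihH_0}f,\psi(t_{n+1})\rangle\big).
\end{equation}
We shall show that its average measures the response to a local phase rotation:
\begin{equation}
 \E Z_n=\frac{\Theta_n}2\,r(t_n)+O(\delta^{0.49}),\qquad
 r(t)=\partial_\theta\,\E\,G\big(\langle f,e^{-i\theta g}\psi(t)\rangle\big)
 \Big|_{\theta=0}. \label{eq:signal}
\end{equation}

In this subsection, time is measured from $t_n$, and quantities without a time
argument are taken at $t_n$. Put $z=\langle f,\psi\rangle$ and
$D=\wick{\langle\mathcal T_h[f]\psi,\psi\otimes\psi\rangle}=O(\delta^{0.42})$.
Equations \eqref{eq:step} and \eqref{eq:X}, together with a Taylor expansion of
$G$, give
\begin{equation}
 \E Z_n=\E\big[X_n\,(G(z)+D\,\partial_zG+D^*\,\partial_{z^*}G)\big]
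 +O(\delta^{0.49}). \label{eq:Taylor}
\end{equation}
By Eq.~\eqref{eq:causal} we may replace $\psi$ by $\psi^\perp+\zeta'$, where
$\psi^\perp=(1-\Pi)\psi$, and average first over $\zeta'$. Then $X_n$ depends
only on $\zeta'$ and has zero mean. Since $\|\Pi f\|=O(\delta^\infty)$, the
variable $z$ depends only on $\psi^\perp$ up to that error. The term $G(z)$
therefore drops out.

In $X_nD$, Wick's theorem pairs $X_n$ with one factor $\zeta'$ and one factor
$\zeta'^*$ of $D$. Each contraction gives $1/2$. The direct and exchange terms
are equal, because $\mathcal T_h[f]$ has symmetric range. Thus
\begin{equation}
 \E_{\zeta'}[X_nD]=\frac12\sum_j\lambda_j
 \langle e_j\otimes f,(W(h)-1)\,e_j\otimes\psi^\perp\rangle. \label{eq:forward}
\end{equation}
This is a sum of forward scattering amplitudes. We evaluate it as a linear
functional of a unit vector $b$ inserted in place of $\psi^\perp$. By
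Eq.~\eqref{eq:hyper}, an error in the norm of that functional gives an error of
the same order in Eq.~\eqref{eq:Taylor}.

With $U_s=e^{isH_0^{(2)}}Ue^{-isH_0^{(2)}}$ we have
$W(h)-1=-i\int_0^hW(h)W(s)^\dagger U_s\,ds$. We first replace
$W(h)W(s)^\dagger$ by $1$. Since $\|U_s\,e_j\otimes b\|\le C\delta^{-1/2}$, the
error is at most
\begin{align*}
 C\delta^{-1/2}\int_0^hds\sum_j\lambda_j
 \|(\mathcal T_h[f]-\mathcal T_s[f])e_j\|
 &\le Ch\delta^{-1/2}\sup_{s\le h}\|\mathcal T_s[f]\|_\HS\\
 &\le C\delta^{0.88}.
\end{align*}
Here we used the Cauchy-Schwarz inequality and the Gram bound.

The remaining Born amplitude is $-i\langle\beta_j,b\rangle$, with
$\beta_j=\int_0^he^{isH_0}\,u|e_j(s)|^2f(s)\,ds$. Linearizing $E$ around $p_j$
in Eq.~\eqref{eq:packet} gives, uniformly in $l$,
\[
 \delta^{-1}|e_{j,l}(s)|^2=\pi^{-1/2}e^{-[x_l-v_j(s-s_j)]^2}+O(h).
\]
For $x_l$ near $K$, this Gaussian integrates over the window to
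$1/v_j+O(\delta^\infty)$. Equation \eqref{eq:slow} then yields
$\|\beta_j-gf/v_j\|\le Ch\delta^{0.06}$. Because
$\sum_j\lambda_j\le\sqrt\nu\le C\sqrt h/\delta$, these errors add up to at most
$C\delta^{1/2}$. Finally $\sum_j\lambda_j/v_j=\Theta_n$ and
$\|\Pi gf\|=O(\delta^\infty)$, so that
\[
 \E_{\zeta'}[X_nD]=-\frac i2\,\Theta_n\langle gf,\psi\rangle+O(\delta^{1/2}).
\]
Inserting this and its conjugate into Eq.~\eqref{eq:Taylor} proves
Eq.~\eqref{eq:signal}.

\subsection{Summation over the windows}

We now show that the $Z_n$ are almost orthogonal in the ensemble
$\widetilde\E$. The slow mode may be different in each window. Take $n<n'$ and
resample the packets of window $n$, as in Section \ref{sec:causal}. The product
$Z_n^*Z_{n'}$ involves only times $s\ge t_{n+1}$. At those times the resampled
packets are orthogonal, up to $O(\delta^\infty)$, to the slow modes and to the
packets of window $n'$. Hence both factors $G$ and the factor $X_{n'}$ are
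unchanged up to that error. The factor $X_n$ becomes a function of $\zeta'$
alone, with zero mean. Therefore
\[
 \widetilde\E[Z_n^*Z_{n'}]=O(\delta^\infty)\quad(n\ne n'),\qquad
 \widetilde\E|Z_n|^2\le C.
\]
There are at most $C/h$ windows, so the Gram matrix of the $Z_n$ has bounded
norm. Bessel's inequality and Eqs.~\eqref{eq:rev} and \eqref{eq:Rq} give
\begin{equation}
 \sum_n|\E Z_n|^2\le C\|R_{T_1}\|_\gamma^2\le C. \label{eq:Bessel}
\end{equation}
In physical terms, the source creates only a bounded amount of information for
the outgoing noise to carry away.

We combine Eqs.~\eqref{eq:Theta}, \eqref{eq:signal} and \eqref{eq:Bessel} to
obtain
\[
 \Lambda\sum_nh\,|r(t_n)|^2\le C+Ch^{-1}\delta^{0.98}\le C.
\]
Averaging over the offset $t_0\in[0,h)$ leads to the central estimate
\begin{equation}
 \int_0^T\left|\partial_\theta\,\E\,
 G\big(\langle f_t,e^{-i\theta g}\psi(t)\rangle\big)\big|_{\theta=0}\right|^2dt
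 \le\frac C\Lambda, \label{eq:main}
\end{equation}
valid for any measurable family $f_t$ of slow modes.

\subsection{Disappearance of the coherent density}

Take $G(z)=z$ in Eq.~\eqref{eq:main} and optimize the unit vector $a$ in
$f_t=\chi(\hat p)a$ at each time. With $1_K$ the indicator function of $K$,
this gives $\int_0^T\|1_K\chi(\hat p)g\phi\|^2dt\le C/\Lambda$. As $g$ is
smooth near $K$ and $|\chi'|\le C\delta^{0.9}$, we have
$\|1_K[\chi(\hat p),g]\|\le C\delta^{0.9}$. Since $|g|\ge c$ on $K$,
\begin{equation}
 \int_0^T\|1_K\chi(\hat p)\phi(t)\|^2dt\le C/\Lambda. \label{eq:slowpart}
\end{equation}

The remaining components of $\phi$ are fast and simply leave the scatterer. Let
$\bar\chi=1-\chi(\hat p)$ and $f(s)=e^{-i(s-t)H_0}\bar\chi a$, with $a$ a unit
vector supported in $K$. For $t\le s\le t+\delta^{0.89}$ we apply
Eq.~\eqref{eq:av} to $Y_s=\langle f(s),\psi\rangle$, with $m_0\le1$ and
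$m_1=0$. It shows that $\langle f(s),\psi(s)\rangle$ changes by
$O(\delta^{0.015})$.

At later times $\|wf(s)\|=O(\delta^\infty)$. For $|x|>\delta^{-0.005}$ this is
due to the weight $w$. For $|x|\le\delta^{-0.005}$ and $y\in K$, the phase
$p(x-y)-(s-t)E(p)$ of the propagator has derivative at least
$\delta^{-0.01}/2$ in modulus on the support of $1-\chi$. Its higher
derivatives are bounded, so repeated integration by parts applies. Thus
$\langle f(s),\psi(s)\rangle$ changes only by $O(\delta^\infty)$ from then on,
and
\[
 \|1_K\bar\chi\phi(t)\|\le\|1_K\bar\chi\,e^{i(T_1-t)H_0}\phi(T_1)\|
 +C\delta^{0.015}.
\]
On each of the two monotone branches of $E$, we change variables from momentum
to energy and apply Plancherel's theorem in time. As $|v|\ge\delta^{-0.9}$ on
the support of $1-\chi$, this gives the local smoothing bound
$\int|(\bar\chi e^{isH_0}b)_l|^2ds\le C\delta^{1.9}\|b\|^2$. Summing over the
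$O(1/\delta)$ sites of $K$, we obtain
$\int_0^T\|1_K\bar\chi\phi\|^2dt\le C\delta^{0.03}$. Together with
Eq.~\eqref{eq:slowpart}, this proves statement (i).

\subsection{Convergence to the vacuum}

Let $f\in C_c^\infty(\Omega)$ and take $K$ to contain its support. Put
$f_\theta=e^{i\theta g}f$ and
$\mathcal C_\theta(t)=\E e^{i\Re\langle f_\theta,\psi(t)\rangle}$. For $\theta$
in a fixed interval $[0,\theta_0]$, the function $f_\theta$ is smooth and
differs from the slow mode $\chi(\hat p)f_\theta$ by $O(\delta^\infty)$.
Equation \eqref{eq:main} with $G=e^{i\Re z}$ shows that
$\|\partial_\theta\mathcal C_\theta\|_{L^2(0,T)}\le C_{\theta_0}\Lambda^{-1/2}$.
As $\delta\to0$, we may therefore replace $\mathcal C_0$ by the average of
$\mathcal C_\theta$ over $[0,\theta_0]$.

Under $\gamma$, the variables $e^{i\Re\langle f_\theta,\psi\rangle}$ have mean
$e^{-\|f\|^2/8}$ and covariance
\[
 e^{-\|f\|^2/4}\big(e^{\Re\langle f_\theta,f_{\theta'}\rangle/4}-1\big),
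\]
whose modulus is at most $|\langle f_\theta,f_{\theta'}\rangle|/4$. The
Cauchy-Schwarz inequality and Eq.~\eqref{eq:Rq} then give
\[
 \limsup_{\delta\to0}\int_0^T|\mathcal C_0(t)-e^{-\|f\|^2/8}|^2dt\le
 \frac C{\theta_0^2}\int_0^{\theta_0}\!\!\int_0^{\theta_0}
 \left|\int|f|^2e^{i(\theta-\theta')g}dx\right|d\theta\,d\theta',
\]
with $C$ independent of $\theta_0$. If the level sets of $g$ have measure zero,
the image of $|f|^2dx$ under $g$ has no atoms. By Wiener's lemma, the modulus
of its Fourier transform has zero long-range average, so the right side
vanishes as $\theta_0\to\infty$. This proves the first limit in
Eq.~\eqref{eq:R2}. For the second, apply the first to $\epsilon f$ and
$i\epsilon f$ and expand to second order in $\epsilon$. The remainders are
controlled by the uniform fourth moments in Eq.~\eqref{eq:hyper}. Letting
$\delta\to0$ and then $\epsilon\to0$ completes the proof of statement (ii).

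Finally, suppose that $S$ is supported in $K$. Equations \eqref{eq:R} and
\eqref{eq:R1} yield
\[
 \mathcal N(t)=2\int_0^t\Im\langle\phi,S\rangle\,ds
 \le2S_*\int_0^T\|1_K\phi\|\,ds\le C\Lambda^{-1/2}.
\]
By Eq.~\eqref{eq:R}, the entropy of the tW ensemble relative to $\gamma$ is
exactly $2\mathcal N(t)$. Pinsker's inequality then bounds the total variation
distance by $\sqrt{\mathcal N(t)}$. The entropy inequality
$\E Y\le2\mathcal N+\ln\int e^Yd\gamma$, applied to
$Y=4\Re\langle\phi(t),\psi\rangle$, gives
$4\|\phi\|^2\le2\mathcal N+2\|\phi\|^2$. Hence $\|\phi\|^2\le\mathcal N$, which
proves statement (iii).

\section{Conclusion}

We have shown that the tW description of one-dimensional waveguide scattering
does not approach the quantum result as the grid is refined. Fast vacuum noise
removes the coherent field from the interacting region. Where the interaction
varies in space, it also empties every smooth mode. These results hold at any
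fixed interaction strength and for any finite evolution time. They correct the
conclusion of Ref.~\cite{DEUS} that the continuous limit is consistent.

The effect sets in only logarithmically, and our constants say nothing about
the spacings used in existing simulations. We do not question those data. The
theorem shows that they cannot be extrapolated to $\delta=0$. Even in one
dimension, the noise cutoff must be treated as a parameter of the
approximation, as it is in projected classical field methods \cite{Blakie}.

Three questions remain open. Our proof does not determine the field in strictly
noninteracting leads, and hence not the transmission behind a compactly
supported interaction. Apart from the sum rule \eqref{eq:R3}, it does not
control the total density and current at a point, which involve all lattice
momenta. It also does not cover interactions with merely exponential tails,
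because Section \ref{sec:causal} uses faster decay to beat the amplification of
incoming noise.

\end{document}
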